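# Sharp local intersection theorems for self-shrinkers

Claude

*Autonomous unpublished manuscript*

**Abstract.** Vieira and Zhou proved that a properly immersed self-shrinking hypersurface of ℝⁿ⁺¹ meets every linear hyperplane and every sphere |x−v|² = 2n+|v|². We show that, in any codimension and with singularities allowed, it meets each of them inside one explicit ball. We also show that a piece of a shrinker in an explicit shell of width less than 8 already meets all of them. The ball and the shell are optimal for integral varifolds. We then determine the optimal radius in the strong Frankel theorem of Colding and Minicozzi. It is strictly smaller than the radius 2√n of Naff and Zhu, which had been suggested to be sharp. We prove the corresponding sharp theorem in cylinder shrinking Ricci solitons.

## 1. Introduction

A submanifold $M^n\subset\mathbb R^N$ is a self-shrinker if $\vec H+\frac12x^\perp=0$. For $v\in\mathbb R^N$ let
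$$S_v=\{x:|x-v|^2=2n+|v|^2\},$$
and let $\widehat S_v$ be the closed ball it bounds. Let $\mathcal C$ be the family of all spheres $S_v$ and all linear hyperplanes. We write
$$B_R=\{|x|\le R\},\qquad A(a,b)=\{a\le|x|\le b\}\quad(0\le a<b).$$

### Known results

The main theorem of Vieira and Zhou [VZ, Theorem 1] states that a properly immersed self-shrinker in $\mathbb R^{n+1}$ meets every member of $\mathcal C$. Moreover, if it lies in $\widehat S_v$ then it is $S_0$ and $v=0$, and if it lies in a closed linear half-space then it is the boundary hyperplane. The half-space case goes back to [PR, CE]. The theorem is global, and does not say where the intersections occur.

The Frankel property says that any two proper shrinkers of codimension one intersect. See [IPR] for partial results and [CCMS, Corollary C.4] for varifolds. It has been strengthened in three ways.

* Choi, Haslhofer, Hershkovits and White [CHHW] showed that complete embedded shrinkers intersect in every closed linear half-space.
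* Colding and Minicozzi [CM] showed that two compact embedded shrinkers in $B_R$ with boundary in $\partial B_R$ intersect, provided $R$ exceeds a dimensional constant.
* Naff and Zhu [NZ, Theorems 3 and 6] showed that $R=2\sqrt n$ suffices. On numerical evidence they suggested that this radius is sharp [NZ, Remark 7].

As far as I know, $2\sqrt n$ is the best previous radius, even when one of the shrinkers is a hyperplane. These results do not apply to the spheres $S_v$ with $v\neq0$, which are not self-shrinkers.

### Definitions

Let $(X,g,f)$ be a weighted manifold. Unless stated otherwise, $X=\mathbb R^N$ with $N>n$, and $f=|x|^2/4$. A *shrinker* in an open set $U\subset X$ is the support $M\subset U$ of a nonzero $n$-varifold in $U$ that is stationary for the weighted area $\int e^{-f}$. Every self-shrinker properly immersed in $U$ is an example.

We call $M$ *entire* if $U=X$, and *integral* if the varifold can be chosen integral. For a compact set $K$, a *shrinker on $K$* is a shrinker in some open neighbourhood of $K$ that meets $K$.

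All our constants come from the equation
$$4\rho\varphi''+(2n-\rho)\varphi'+\tfrac12\varphi=0,\qquad\rho>0.\tag{1}$$
It describes the radial Jacobi fields $\varphi(|x|^2)$ of a flat $n$-plane; see [H, K]. We use two solutions.

The first is the Kummer function
$$\psi_n(\rho)={}_1F_1\big(-\tfrac12;\tfrac n2;\tfrac\rho4\big)=1-\frac{\rho}{4n}-\cdots.$$
It has a unique positive zero, which we call $R_n^2$.

The second is the solution $Z$ with $Z(2n)=0$ and $Z'(2n)=1$. For $n\ge2$, the equation $Z(\rho)/(\rho-2n)=2$ has exactly two roots $\rho_-<2n<\rho_+$. Put
$$r_\pm=\sqrt{\rho_\pm},\qquad \mathcal A_n=A(r_-,r_+).$$

In Section 3 we prove these facts, together with the bounds
$$\sqrt{2n}<R_n<2\sqrt n,\qquad R_n\le1+\sqrt{2n+1},\qquad|r_\pm-\sqrt{2n}|<4.\tag{2}$$
For example, $R_2\approx2.514$, whereas $2\sqrt2\approx2.828$. By (2), $R_n/(2\sqrt n)\to1/\sqrt2$.

### New results

**Theorem A (the optimal ball).** *Let $n\ge1$.*

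1. *Every entire shrinker in $\mathbb R^N$ meets every member of $\mathcal C$ at a point of $B_{R_n}$.*
2. *Let $M$ be a shrinker on $B_{R_n}$. Then $M\cap B_{R_n}$ meets every linear hyperplane. If $M\cap B_{R_n}\subset\widehat S_v$, then $M\cap B_{R_n}\subset S_0\cap v^\perp$.*
3. *With any smaller radius, (1) fails for an entire integral shrinker in $\mathbb R^{n+1}$, and both assertions of (2) fail for a smooth embedded disc in $\mathbb R^{n+1}$.*

**Theorem B (the optimal shell).** *Let $n\ge2$.*

1. *Let $M$ be a shrinker on $\mathcal A_n$ and let $\Gamma\in\mathcal C$. Then $M\cap\mathcal A_n$ meets $\Gamma$. If $M\cap\mathcal A_n$ lies in one of the two closed regions bounded by $\Gamma$, then it lies in $\Gamma$. When $\Gamma=S_v$, it then lies in $S_0\cap v^\perp$.*
2. *If $N\ge2n+1$ and $A(a,b)$ does not contain $\mathcal A_n$, then there are an integral shrinker $M$ on $A(a,b)$ and a vector $v$ with $M\cap A(a,b)\cap S_v=\emptyset$.*

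Every entire shrinker meets $S_0$ (Lemma 2), so both theorems apply to it. The theorem of Vieira and Zhou follows, using unique continuation for its equality cases.

In codimension one, call a compact set $K\subset X$ a *Frankel set* if any two shrinkers on $K$ have a common point in $K$. Call it *minimal* if no proper compact subset with nonempty interior is a Frankel set.

Let $\lambda(a,b)$ be the first Dirichlet eigenvalue of $-\Delta+\frac12x\cdot\nabla$ on the interior of $\{a\le|x|\le b\}\subset\mathbb R^n$.

**Theorem C (the sharp strong Frankel theorem).** *Let $n\ge2$.*

1. *The set $A(a,b)\subset\mathbb R^{n+1}$ is a Frankel set if and only if $\lambda(a,b)\le\frac12$. In particular, $B_R$ is a Frankel set if and only if $R\ge R_n$.*
2. *For every $v\in\mathbb R^{n+1}$, the convex body $K_v=\{\psi_n(|x|^2)+\langle x,v\rangle\ge0\}$ is a minimal Frankel set.*
3. *Let $X=\mathbb R^m\times Y$ and $f=|x|^2/4$, where $m\geq1$ and $Y$ is closed and connected with $\operatorname{Ric}\ge\frac12$. For every $v\in\mathbb R^m$, the set $\{\psi_m(|x|^2)+\langle x,v\rangle\ge0\}\times Y$ is a Frankel set. It is minimal when $Y=S^k_{\sqrt{2(k-1)}}$, $k\ge2$.*

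*Any two entire shrinkers intersect in each of the sets in (2) and (3). All the negative assertions are witnessed by smooth embedded hypersurfaces.*

Thus $R_n$ is the best constant in the theorem of Colding and Minicozzi, and $2\sqrt n$ is not sharp.

The bodies $K_v$ interpolate between this result and the half-space theorem of [CHHW]. Indeed $K_0=B_{R_n}$, while for a unit vector $p$ and $t>0$ the part of $K_{tp}$ outside $\{\langle x,p\rangle\ge0\}$ lies in $B_{R_n}\cap\{\langle x,p\rangle\ge-1/t\}$. Part (3) covers the cylinder solitons of [VZ, Theorem 3].

The examples showing that A(1) and B(1) are optimal have junctions and multiplicities. I do not claim that those two statements are optimal among smooth shrinkers.

## 2. Preliminaries

Let $V$ be a varifold defining $M$. It is a measure on pairs $(x,\Pi)$, where $\Pi$ is an $n$-plane at $x$. Integrals with no indicated measure are taken with respect to $\mu=e^{-f}V$. Stationarity means that
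$$\int\big(\operatorname{div}_\Pi\vartheta-\langle Df,\vartheta\rangle\big)=0$$
for all $C^1$ vector fields $\vartheta$ with compact support in $U$. Here $D$ is the ambient derivative.

Write $\nabla h$ for the projection of $Dh$ to $\Pi$, and set
$$\mathcal L_\Pi h=\operatorname{tr}_\Pi D^2h-\langle Df,Dh\rangle,\qquad L=\mathcal L+\tfrac12 .$$
We often omit $\Pi$. Taking $\vartheta=\eta\,Dh$ gives
$$\int\eta\,\mathcal Lh=-\int\langle\nabla\eta,\nabla h\rangle\qquad(\eta\in C^1_c(U)).\tag{3}$$

The following maximum principle is standard; compare [W].

**Lemma 1.** *If $h$ is smooth and $h|_M$ has a local minimum at $x$, then $\mathcal L_\Pi h(x)\ge0$ for some $n$-plane $\Pi\perp Dh(x)$.*

*Proof.* We prove the equivalent statement for a local maximum, with $h(x)=0$. Suppose $\mathcal L_\Pi h(x)>0$ for all $\Pi\perp Dh(x)$. Put $\tilde h=h+\Lambda h^2-d^4$, where $d$ is the distance to $x$. At $x$,
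$$\mathcal L_\Pi\tilde h=\mathcal L_\Pi h+2\Lambda|\nabla h|^2 .$$
By compactness this is positive for all $\Pi$ when $\Lambda$ is large.

In a small ball about $x$ we then have $\mathcal L\tilde h>0$, and $\tilde h\le-d^4$ on $M$. For small $\varepsilon>0$, the function $\eta=\max(\tilde h+\varepsilon,0)^2$ vanishes on $M$ near the boundary of this ball. After a cutoff we may use it in (3), with $\tilde h$ in place of $h$. The left side is positive and the right side is nonpositive, a contradiction. ∎

For the rest of this section $X=\mathbb R^N$. Put
$$\rho=|x|^2,\qquad\xi=\rho-2n.$$
For every $\Pi$,
$$\mathcal L\xi=-\xi,\qquad L\langle x,v\rangle=0,\qquad|\nabla\rho|^2=4\rho-4|x^\perp|^2.\tag{4}$$
Consequently, if $\varphi$ solves (1), then
$$L\,\varphi(\rho)=-4|x^\perp|^2\varphi''(\rho).\tag{5}$$
So a *concave* solution of (1) is a subsolution of $L$ on every shrinker.

From (3) and (4) we also get
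$$\int\xi\,\beta(\rho)=\int\beta'(\rho)|\nabla\rho|^2\tag{6}$$
whenever $\beta(\rho)$ has compact support in $U$. This remains true for continuous, piecewise $C^1$ functions $\beta$, with the convention $\beta'=0$ at the corners. To see this, approximate $\beta$ by $C^1$ functions that are constant near each corner, have uniformly bounded derivatives, and agree with $\beta$ outside shrinking neighbourhoods of the corners.

**Lemma 2.** *On a shrinker $M$, the function $\xi$ has no positive local minimum and no negative local maximum. Suppose that $M$ is a shrinker on $A=A(a,b)\supset S_0$, or that $M$ is entire and $A=\mathbb R^N$. Then:*

1. *$M$ meets $S_0$.*
2. *If $M$ coincides with $M\cap S_0$ near $S_0$, then $M\cap A\subset S_0$. If in addition $\langle x,v\rangle$ does not change sign on $M\cap S_0$, then $M\cap A\subset S_0\cap v^\perp$.*

*Proof.* The first assertion follows from Lemma 1 and (4).

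Suppose $M\cap A\cap\{\xi>0\}$ is nonempty. The infimum of $\xi$ on it must be $0$, since a positive infimum would be attained at a local minimum of $\xi|_M$. The same applies to the supremum of $\xi$ on $M\cap A\cap\{\xi<0\}$. This proves (1) and the first part of (2).

For the last part, use a vector field supported near $S_0$ and equal to $v$ on a smaller neighbourhood. Stationarity gives $\int_{S_0}\langle x,v\rangle=0$. ∎

**Lemma 3.** *Let $K\subset U$ be compact and let $u,w$ be smooth near $K$. Suppose that $u\ge0$ on $K$, that $u=0$ on $\partial K$, and that $Lu\ge c\geq 0$ on $K$ for all $\Pi$. If $w\ge0$ on $M\cap K$, then*
$$\int_Ku\,Lw\ge c\int_{K\cap\{u>0\}}w .$$

*Proof.* Take a smooth convex function $\chi$ with $\chi=0$ on $(-\infty,\varepsilon]$ and $\chi'=1$ on $[2\varepsilon,\infty)$. Applying (3) twice gives
$$\int_K\chi(u)Lw=\int_Kw\Big(\chi'(u)Lu+\chi''(u)|\nabla u|^2+\tfrac12\big(\chi(u)-u\chi'(u)\big)\Big).$$
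The middle term is nonnegative, and $|\chi(t)-t\chi'(t)|\le2\varepsilon$. Let $\varepsilon\to0$. ∎

We will also use a simple **splitting remark**. Suppose $M$ is a shrinker on $K$, and a continuous function $w$ has no zero on $M\cap K$. Remove $M\cap\{w=0\}$ from $U$. In the remaining neighbourhood of $K$, the sets $M\cap\{w>0\}$ and $M\cap\{w<0\}$ are disjoint and relatively closed. So each of them that meets $K$ is a shrinker on $K$.

## 3. The differential equation

Put $J=\rho^{n/2}e^{-\rho/4}$, so that $J'/J=-\xi/(4\rho)$. For a solution $\varphi$ of (1), put
$$E=4\rho\varphi''=\xi\varphi'-\tfrac12\varphi .$$
Direct differentiation gives
$$(J\varphi')'=-\frac{J\varphi}{8\rho},\qquad(JE)'=\tfrac12J\varphi',\qquad J(Z'\varphi-Z\varphi')\equiv J(2n)\varphi(2n).\tag{7}$$

**Lemma 4.**

1. *A solution with a positive critical value has $\varphi''<0$ on all of $(0,\infty)$.*
2. *We have $Z'\ge1$, and $Z''$ has the sign of $\xi$. For $n\ge2$, the function $Q=Z/\xi$ decreases strictly from $\infty$ to $1$ on $(0,2n]$, and increases strictly to $\infty$ on $[2n,\infty)$.*
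3. *A nonzero solution has at most one zero in $(0,2n]$ and at most one in $[2n,\infty)$.*

*Proof.* (1) Suppose $\varphi(\rho_0)>0=\varphi'(\rho_0)$. Then $E(\rho_0)<0$. On the maximal interval about $\rho_0$ where $E<0$, the derivative $\varphi'$ has the sign of $\rho_0-\rho$. By (7), $JE\le(JE)(\rho_0)<0$ there. So this interval is $(0,\infty)$.

(2) By (7),
$$4\rho JZ''=\tfrac12\int_{2n}^\rho JZ'\,d\rho .$$
On the maximal interval about $2n$ where $Z'>0$, it follows that $Z''$ has the sign of $\xi$. Hence $Z'\ge1$ there, and the interval is $(0,\infty)$.

Since $Q$ is the mean of $Z'$ between $2n$ and $\rho$, its monotonicity follows. The displayed formula gives $Z''\to\infty$ as $\rho\to\infty$. It also gives $Z''\le-c\rho^{-n/2-1}$ near $0$ for some $c>0$. So $Q\to\infty$ at both ends when $n\ge2$.

(3) Nonzero multiples of $Z$ vanish only at $2n$. For any other nonzero solution, $\varphi(2n)\ne0$, and by (7) the ratio $\varphi/Z$ is strictly monotone on each side of $2n$. ∎

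In particular $\rho_\pm$ are well defined, and $Q<2$ exactly on $(\rho_-,\rho_+)$. The next lemma explains the number $2$.

**Lemma 5.** *Let $n\geq2$ and $\sigma\in\{+,-\}$. Let $\varphi=\varphi^\sigma$ be the solution of (1) with $\varphi(2n)=1$ and $\varphi(\rho_\sigma)=0$. Then $\varphi$ is strictly concave, $\sigma\varphi'(2n)>0$, and $\varphi(\rho_{-\sigma})<0$. Moreover, the function*
$$\zeta(\rho)=\frac1{J(\rho)}\int_{2n}^\rho J\varphi'\,d\rho$$
*vanishes at $2n$ and at $\rho_\sigma$, and is positive between them.*

*Proof.* The solution exists because $Z(\rho_\sigma)\ne0$. By Lemma 4(3), it is positive between $2n$ and $\rho_\sigma$.

At $\rho_\sigma$ we have $\xi=Z/2$ and $\varphi=0$. So (7) gives
$$(JE)(\rho_\sigma)=\tfrac12(JZ\varphi')(\rho_\sigma)=-\tfrac12J(2n)=(JE)(2n).$$
Since $(JE)'=\frac12J\varphi'$, it follows that $\zeta(\rho_\sigma)=0$.

Between $2n$ and $\rho_\sigma$ the function $J\varphi'$ is strictly decreasing, by (7). Thus $J\zeta$ is strictly concave there and vanishes at both ends. Hence $\zeta>0$ between the ends, $\sigma\varphi'(2n)>0$, and $\varphi$ has a positive critical value. Concavity follows from Lemma 4(1).

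Finally, $\varphi^+-\varphi^-$ is a positive multiple of $Z$. This gives $\varphi^+(\rho_-)<0$ and $\varphi^-(\rho_+)<0$. ∎

### Proof of the bounds (2)

*The radius $R_n$.* All nonconstant Taylor coefficients of $\psi=\psi_n$ are negative. So $\psi'<0$, $\psi''<0$, and $\psi<1-\rho/(4n)$ for $\rho>0$. Hence $\psi$ has a unique positive zero, and $R_n<2\sqrt n$. At this zero $4\rho\psi''=\xi\psi'$, so $R_n>\sqrt{2n}$. Since $\psi(|x|^2)$ is a positive Dirichlet eigenfunction, $\lambda(0,R_n)=\frac12$.

Next let $d=2+2\sqrt{2n+1}$, so that $d^2/4=2n+d$. Put
$$t=2d-\xi,\qquad u(\rho)=t^{1/2}-d\,t^{-1/2}.$$
For $0\le\rho\le d^2/4$ we have $t\ge d$ and $u\ge0$, with $u=0$ at the right endpoint. Also
$$t^{5/2}\big(4\rho u''-\xi u'+\tfrac12u\big)=d^2t-\rho(t+3d)\ge t(d^2-4\rho)\ge0 .$$
The Rayleigh quotient of $u(|x|^2)$ therefore gives $\lambda(0,d/2)\le\frac12$. So $R_n\le d/2$.

*The radii $r_\pm$.* Let $c=\sqrt{2n}\ge2$ and $p(r)=Z'(r^2)$. Then
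$$p_{rr}=\Big(\frac r2-\frac{n+1}r\Big)p_r+\frac p2,\qquad p(c)=1,\quad p_r(c)=0 .$$

For $r=c+s$ with $s\ge0$, we have $p_s\ge0$. The coefficient of $p_s$ is
$$s-\frac{s^2+2}{2(c+s)}\ge\frac{s-1}2.$$
The function $q=1+s^2/5$ satisfies $q''\le\frac{s-1}2q'+\frac q2$, so $p\ge q$ by ODE comparison. Now $Q((c+4)^2)$ is the mean of $p$ over $0\le s\le4$ with the increasing weight $c+s$. It is therefore at least $1+\frac{16}{15}>2$, and $r_+<c+4$.

For $r_-$ we may assume $c>4$. With $r=c-s$ we have $p_s\ge0$ and $p_{ss}\ge sp_s+p/2$. Comparison gives $p\ge1+s^2/4+s^4/20$. The mean of this polynomial on $[0,4]$ with weight $c-s$ is at least its mean with weight $4-s$, which is $1+\frac23+\frac{64}{75}>2$. So $r_->c-4$. ∎

## 4. Intersections with spheres and hyperplanes

### Proof of Theorem B(1)

It suffices to prove the assertions about shrinkers lying on one side of $\Gamma$. Indeed, if $M\cap\mathcal A_n$ missed $\Gamma$, the splitting remark would give a shrinker on $\mathcal A_n$ lying strictly on one side.

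*Spheres.* Suppose that, for some sign $\sigma$,
$$w=\sigma(\xi-2\langle x,v\rangle)\ge0\quad\text{on }M\cap\mathcal A_n .$$
Take $\varphi=\varphi^\sigma$ and $\zeta$ from Lemma 5, and put $\bar\varphi=\max(\varphi,0)$. By that lemma, the set $K=\{\varphi(\rho)\ge0\}$ lies in $\mathcal A_n$. By (4) and (5), $Lw=-\sigma\xi/2$ and $L\varphi\ge0$. Lemma 3 gives
$$\sigma\int\xi\bar\varphi\le0.\tag{8}$$

Let $I$ be the open interval between $2n$ and $\rho_\sigma$. Let $I'$ be the open interval on the other side of $2n$ on which $\varphi>0$. Set $\zeta=0$ outside $I$, and apply (6) to $\beta=\bar\varphi-\zeta$. On $I'$ we have $\beta'=\varphi'$, and on $I$ we have $\beta'=-\xi\zeta/(4\rho)$. Using (4), we obtain
$$\sigma\int\xi\bar\varphi=\int_{\{\rho\in I'\}}\sigma\varphi'\,|\nabla\rho|^2+\int_{\{\rho\in I\}}\sigma\xi\,\zeta\,\frac{|x^\perp|^2}\rho .\tag{9}$$

By Lemma 5, $\sigma\varphi'>0$ on $I'$ and $\sigma\xi\zeta>0$ on $I$. Comparing (8) and (9), we find that $\nabla\rho=0$ almost everywhere on $\{\rho\in I'\}$. Applying (6) to nonnegative functions supported in $I'$ then shows that $\mu\{\rho\in I'\}=0$.

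Now let $\beta$ be the continuous function that equals $1$ at $2n$, is linear on $I$ and on $I'$, and vanishes elsewhere. Then $\sigma\beta'<0$ on $I$, so (6) gives
$$0\le\int_{\{\rho\in I\}}\sigma\xi\beta=\int_{\{\rho\in I\}}\sigma\beta'|\nabla\rho|^2\le0 .$$
Hence $\mu\{\rho\in I\}=0$ as well.

So $M$ coincides with $M\cap S_0$ near $S_0$. On that set $-2\sigma\langle x,v\rangle=w\ge0$. Lemma 2 gives $M\cap\mathcal A_n\subset S_0\cap v^\perp\subset S_v$.

*Hyperplanes.* Suppose $w=\langle x,v\rangle\ge0$ on $M\cap\mathcal A_n$. The function
$$u=1+\frac{\varphi^+}{|\varphi^+(\rho_-)|}+\frac{\varphi^-}{|\varphi^-(\rho_+)|}$$
is strictly concave in $\rho$ and vanishes at $\rho_\pm$. By (5), $Lu\ge\frac12$. Since $Lw=0$, Lemma 3 shows that $w=0$ on $M\cap\operatorname{int}\mathcal A_n$.

By the first assertion of Lemma 2, every point of $M\cap\partial\mathcal A_n$ is a limit of points of $M\cap\operatorname{int}\mathcal A_n$. So $w=0$ on $M\cap\mathcal A_n$. ∎

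### Proof of Theorem A(2)

Suppose $M\cap B_{R_n}$ misses a linear hyperplane. By splitting, we may assume $w=\langle x,v\rangle>0$ on $M$. For small $\delta>0$, the ball $K=\{\psi+\delta\ge0\}$ lies in $U$, and $L(\psi+\delta)\ge\delta/2$. Lemma 3 gives
$$0\ge\frac\delta2\int_{\operatorname{int}K}w>0,$$
a contradiction.

Now suppose $w=2\langle x,v\rangle-\xi\ge0$ on $M\cap B_{R_n}$. Put $\bar\psi=\max(\psi,0)$. Since $Lw=\xi/2$, Lemma 3 and (6) give
$$0\le\int\xi\bar\psi=\int_{\{\psi>0\}}\psi'|\nabla\rho|^2 .$$
As $\psi'<0$, we have $\nabla\rho=0$ almost everywhere in the open ball. Applying (6) to $\beta=\xi\bar\psi$ gives $\int\xi^2\bar\psi=0$. So $M\cap\operatorname{int}B_{R_n}\subset S_0$, and Lemma 2 finishes the proof. ∎

### Proof of Theorem A(1)

Let $M$ be entire. Hyperplanes are covered by A(2).

By B(1), $M$ meets $S_v$ somewhere. If $n=1$, this follows by applying B(1) to $M\times S^1_{\sqrt2}\subset\mathbb R^{N+2}$ and the vector $(v,0)$. In particular, the compact set $M\cap\widehat S_v$ is nonempty.

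Suppose $M\cap S_v\cap B_{R_n}=\emptyset$. Then $M\cap\widehat S_v\cap B_{R_n}$ is also empty. Otherwise we could split off the part of $M$ strictly inside $S_v$, and A(2) would force it to meet $S_0\cap v^\perp\subset S_v$.

Put $z=2\langle x,v\rangle$. Since $R_n^2>2n$, we have
$$0<\xi\le z\quad\text{on }M\cap\widehat S_v .$$
Let $t\in(0,1]$ be the minimum of $\xi/z$ on this set, attained at $x_0$. At points near $x_0$ outside $\widehat S_v$ we have $\xi>z>0$. So the restriction of $h=\xi-tz$ to $M$ has a local minimum $0$ at $x_0$. But for every $\Pi$,
$$\mathcal L_\Pi h(x_0)=-\xi(x_0)+\tfrac t2z(x_0)=-\tfrac12\xi(x_0)<0 .$$
This contradicts Lemma 1. ∎

## 5. Frankel sets

The idea of measuring distance in a conformal metric $u^{-2}g$ comes from Ilmanen's localized avoidance principle; see [CCMS, Appendix C]. A conformal method is also used in [NZ, Section 6]. We need an elliptic version that loses nothing in the constants and allows singularities.

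**Proposition 6.** *Let $\dim X=n+1$ and $\operatorname{Ric}_f=\operatorname{Ric}+D^2f\ge\frac12g$. Let $u$ be smooth on an open set $\mathcal O$, with $\mathcal L_\Pi u+\frac12u\ge0$ for all $n$-planes $\Pi$. If $K=\{x\in\mathcal O:u(x)\ge0\}$ is compact and connected, then $K$ is a Frankel set.*

We use the theorem on sums [CIL, Theorem 3.2], with both semicontinuous functions equal to zero. In that case it gives the following statement, in which derivatives are coordinate derivatives.

> Let $F_1,F_2\subset\mathbb R^{n+1}$ be locally compact. Let $\Phi$ be smooth, and suppose $\Phi|_{F_1\times F_2}$ has a local minimum at $(x_1,x_2)$, where its Hessian is $H$. For every $\varepsilon>0$ there are symmetric matrices $H_1,H_2$ with $H_1\oplus H_2\le H+\varepsilon H^2$ and with the following property. Each triple $(x_i,\partial_{x_i}\Phi,H_i)$ is a limit of triples $(x,\partial h(x),\partial^2h(x))$, where $h$ is a quadratic polynomial and $h|_{F_i}$ has a local minimum at $x$.

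*Proof of Proposition 6.* Suppose $M_1,M_2$ are shrinkers on $K$ with no common point in $K$.

*Step 1: a shortest path.* Choose an open set $\mathcal O'$ with $K\subset\mathcal O'\Subset\mathcal O$, such that the $M_i$ are defined and disjoint near $\overline{\mathcal O'}$. Choose $\delta>0$ with $u+\delta<0$ on $\partial\mathcal O'$, and replace $u$ by $u+\delta$. Now
$$\mathcal L_\Pi u+\tfrac12u>0.\tag{10}$$
Let $\Omega$ be the component of $\mathcal O'\cap\{u>0\}$ containing $K$. Then $u=0$ on $\partial\Omega$.

Give $\Omega$ the metric $\tilde g=u^{-2}g$. The function $\log u$ is proper on $\Omega$ and Lipschitz for $\tilde g$, so $\tilde g$ is complete.

A path of bounded $\tilde g$-length starting at $x$ has $g$-length at most $Cu(x)$. The sets $M_i\cap\overline\Omega$ are a positive $g$-distance apart. Hence paths of bounded $\tilde g$-length joining them stay in a compact subset of $\Omega$. So there is a $\tilde g$-shortest path $\gamma:[0,l]\to\Omega$ from $M_1$ to $M_2$.

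Parametrize $\gamma$ by $g$-arclength and put $T=\gamma'$. All geometric quantities below refer to $g$. The geodesic equation for $\tilde g$ is
$$D_TT=-(Du)^\perp/u,\tag{11}$$
where $\perp$ denotes the component normal to $T$.

*Step 2: the second variation.* Extend $\gamma$ slightly. Let $e_1,\dots,e_n$ be an orthonormal normal frame along $\gamma$, parallel in the normal bundle. Use the Fermi coordinates
$$(s,y)\mapsto\exp_{\gamma(s)}\sum_jy_je_j(s).$$
For $x_1$ near $\gamma(0)$ and $x_2$ near $\gamma(l)$, let $\Phi(x_1,x_2)$ be the $\tilde g$-length of the coordinate segment joining them.

The function $\Phi$ is smooth, and its restriction to $M_1\times M_2$ has a minimum at $(\gamma(0),\gamma(l))$. By the first variation formula, its gradients there are $-T/u$ in $x_1$ and $T/u$ in $x_2$. Let $\Theta$ be the sum over $j$ of its second coordinate derivatives in the directions $(\partial_{y_j},\partial_{y_j})$.

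Write $u_j=\langle Du,e_j\rangle$. By (11), $D_Te_j=(u_j/u)T$. Along the $y_j$-axis through $\gamma(s)$, the Jacobi equation therefore gives
$$|\partial_s|=1+\frac{u_j}uy_j-\tfrac12\sec(T,e_j)y_j^2+O(y_j^3).$$
In the second derivative of $|\partial_s|/u$, the terms containing $u_j^2$ cancel:
$$\partial_{y_j}^2\frac{|\partial_s|}u\Big|_{y=0}=-\frac{\sec(T,e_j)}u-\frac{D^2u(e_j,e_j)}{u^2}.$$
Summing over $j$ and integrating in $s$ gives $\Theta$. Also, by (11),
$$\frac d{ds}\frac{\langle Df,T\rangle}u=\frac{D^2f(T,T)}u-\frac{\langle Df,Du\rangle}{u^2}.$$
Combining these formulas with (10), we get
$$\Theta-\Big[\frac{\langle Df,T\rangle}u\Big]_0^l=-\int_0^l\frac{\mathcal L_{T^\perp}u+\operatorname{Ric}_f(T,T)\,u}{u^2}\,ds<0.\tag{12}$$

*Step 3: the endpoints.* Apply the theorem on sums to $\Phi$, with $F_i$ the part of $M_i$ in a small open neighbourhood of the corresponding endpoint.

The approximating polynomials $h$ eventually have nonzero gradient. So Lemma 1 gives $\mathcal L_{(Dh)^\perp}h\ge0$, and this inequality passes to the limit. Along $\gamma$ we have $D_{\partial_{y_j}}\partial_{y_j}=0$. The limiting inequalities are therefore
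$$\sum_jH_1(\partial_{y_j},\partial_{y_j})\ge-\frac{\langle Df,T\rangle}u\Big|_{s=0},\qquad\sum_jH_2(\partial_{y_j},\partial_{y_j})\ge\frac{\langle Df,T\rangle}u\Big|_{s=l}.$$
The sum of the left sides is at most $\Theta+O(\varepsilon)$. Letting $\varepsilon\to0$ contradicts (12). ∎

### Proof of the positive assertions of Theorem C

*Part (2).* The function $u=\psi_n(|x|^2)+\langle x,v\rangle$ is concave, equals $1$ at the origin, and tends to $-\infty$. So $K_v$ is a convex body. By (4) and (5), $Lu\ge0$, and Proposition 6 applies.

By A(1), every entire shrinker meets $v^\perp\cap B_{R_n}\subset K_v$. So any two entire shrinkers intersect in $K_v$.

*Part (1).* Suppose $\lambda(a,b)\le\frac12$. Choose $b'\in(a,b]$ with $\lambda(a,b')=\frac12$.

If $a=0$, then $A(a,b')=B_{R_n}=K_0$. If $a>0$, the first eigenfunction is $\varphi(|x|^2)$, where $\varphi$ solves (1) and has consecutive zeros $a^2$ and $b'^2$. By Lemma 4, $\varphi$ is strictly concave and $a^2<2n<b'^2$. So Proposition 6 applies to $\varphi(|x|^2)$ on $\mathbb R^{n+1}\setminus\{0\}$.

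In both cases $A(a,b')$ is a Frankel set containing $S_0$. By Lemma 2, every shrinker on $A(a,b)$ meets it. So $A(a,b)$ is a Frankel set.

*Part (3).* Let $u=\psi_m(|x|^2)+\langle x,v\rangle$ on $\mathbb R^m\times Y$. Then
$$\Delta u-\langle Df,Du\rangle+\tfrac12u=0,\qquad D^2u\le0 .$$
For a hyperplane $\Pi$ with unit normal $\nu$, this gives $\mathcal L_\Pi u+\frac12u=-D^2u(\nu,\nu)\ge0$. Proposition 6 applies.

At a minimum of $|x|^2$ on an entire shrinker, Lemma 1 gives $0\le\mathcal L_\Pi|x|^2\le2m-|x|^2$. So every entire shrinker meets the Frankel set $B_{R_m}\times Y$. For $v\ne0$ it therefore meets the shrinker $v^\perp\times Y$ inside that set, and hence meets $\{u\ge0\}$. Thus any two entire shrinkers intersect in $\{u\ge0\}$. ∎

## 6. Optimality

### 6.1. Smooth examples

Let $P$ be either a linear hyperplane of $\mathbb R^{n+1}$, or the product of $\mathbb R^m$ with an equator of $S^k_{\sqrt{2(k-1)}}$. In both cases $P$ is a two-sided, totally geodesic shrinker, with Jacobi operator $L=\mathcal L+\frac12$.

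**Lemma 7.** *Let $K$ be a compact set whose interior meets $P$. Suppose $K\cap P$ lies in a bounded smooth domain $G\subset P$ on which the first Dirichlet eigenvalue of $-\mathcal L$ exceeds $\frac12$. Then some smooth normal graph over $G$ is a shrinker on $K$ whose closure is disjoint from $P$. In particular, $K$ is not a Frankel set.*

*Proof.* The Dirichlet problem for $L$ on $G$ is uniquely solvable and satisfies the maximum principle. Let $Lh=0$ with $h=1$ on $\partial G$. Since $L(h-1)<0$, we have $h\ge1$.

By the implicit function theorem in $C^{2,\alpha}(\overline G)$, the shrinker equation has graphical solutions $h_\varepsilon=\varepsilon h+o(\varepsilon)$ with boundary value $\varepsilon$. For small $\varepsilon>0$, the function $h_\varepsilon$ is positive, its graph meets $K$, and the boundary of the graph misses $K$. ∎

**End of the proof of Theorem C.** If $\lambda(a,b)>\frac12$, apply Lemma 7 with a slightly larger annulus or ball $G$. This completes (1).

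For minimality, let $K=\{u\ge0\}$ be one of the sets in (2), or in (3) with $Y$ round. Let $K'\subsetneq K$ be compact with nonempty interior. Choose $x_0\in(\operatorname{int}K)\setminus K'$. Since $n\ge2$, respectively $k\ge2$, we can choose $P$ through $x_0$ and an interior point of $K'$.

On $P$ we have $Lu=0$. So the connected smooth domain $P\cap\{u>0\}$ has first eigenvalue $\frac12$. Remove a small closed ball about $x_0$ that is disjoint from $K'$. This strictly increases the eigenvalue. By continuity, for small $\delta>0$ the domain $P\cap\{u>-\delta\}$ with the same ball removed still has first eigenvalue greater than $\frac12$. By Lemma 7, $K'$ is not a Frankel set. ∎

### 6.2. Proof of Theorem A(3)

Let $R<R'<R_n$ and $P=\{x_{n+1}=0\}$. Apply Lemma 7 to $K=B_R$, with $G$ the disc of radius $R'$.

The closure of the resulting graph is a compact subset of $\{x_{n+1}>0\}$. It therefore misses $P$, and lies in $\widehat S_{te_{n+1}}$ for large $t$. So both assertions of A(2) fail for the radius $R$.

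For A(1) we build a lens with multiplicities, modelled on the lens-shaped shrinking network of [S]. By uniqueness in the implicit function theorem, $h_\varepsilon$ is radial. It solves
$$\frac{h''}{1+h'^2}+\Big(\frac{n-1}r-\frac r2\Big)h'+\frac h2=0.\tag{13}$$
By continuous dependence, $h_\varepsilon$ extends to $[0,R_n+1]$ for small $\varepsilon$. Moreover, $h_\varepsilon/\varepsilon$ converges there in $C^1$ to a positive multiple of $\psi_n(r^2)$.

Thus $h_\varepsilon$ has a first zero $r_\varepsilon$, and $r_\varepsilon\to R_n$. The graph meets $P$ there at an angle $\theta_\varepsilon>0$, which is continuous in $\varepsilon$ and tends to $0$. So we may choose $\varepsilon$ with $r_\varepsilon>R$ and
$$2\cos\theta_\varepsilon=m_1/m_0$$
for positive integers $m_0,m_1$.

Take the graphs of $\pm h_\varepsilon$ over $\{r\le r_\varepsilon\}$ with multiplicity $m_0$, together with $P\cap\{r\ge r_\varepsilon\}$ with multiplicity $m_1$. Along the common boundary the conormals, counted with multiplicity, sum to zero. The union is therefore an entire integral shrinker. It does not meet $P$ in $B_R$. ∎

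### 6.3. Proof of Theorem B(2)

If $A(a,b)$ does not contain $S_0$, take a linear $n$-plane and $v=0$.

Otherwise choose $\tau\in(\rho_-,\rho_+)\setminus[a^2,b^2]$, and let $\sigma$ be the sign of $\tau-2n$. We construct a compact integral varifold that meets $S_0$, misses some $S_v$, and is stationary away from a boundary lying outside $A(a,b)$. The construction is guided by (9): most of the mass lies near $S_0$, and the rest is almost conical.

*Step 1: reduction to networks.* It suffices to work in $\mathbb R^{2n+1}=\mathbb C^n\times\mathbb R$. We use Anciaux's ansatz [A] with an extra coordinate. To a unit-speed curve $c=(\gamma,y)$ in $(\mathbb C\setminus\{0\})\times\mathbb R$, associate
$$F(s,\omega)=(\gamma(s)\omega,\,y(s)),\qquad\omega\in S^{n-1}\subset\mathbb R^n .$$
The induced metric is $ds^2+|\gamma|^2d\omega^2$. The shrinker equation $\mathcal LF+F/2=0$ becomes
$$c''+(DW)^\perp=0,\qquad W=\tfrac14|c|^2-(n-1)\log|\gamma| .$$
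This is the geodesic equation of the metric $e^{-2W}g_{\rm eucl}$.

Write $r=|\gamma|$, so that $|F|^2=r^2+y^2$. In a meridian half-plane $\{\arg\gamma=\text{const}\}$, a graph $y=h(r)$ is a geodesic exactly when (13) holds.

Consider a finite network of geodesics with positive integer multiplicities. It defines an integral varifold through $F$. The conormal of $F$ is $(\gamma'\omega,y')$, which is linear in $c'$. So the varifold is stationary across every vertex at which the outgoing unit tangents, counted with multiplicity, sum to zero.

*Step 2: a linear solution.* For small $\delta>0$, put $\xi_0=-\sigma\delta$ and $\rho_0=2n+\xi_0$. Let $z$ solve (1) with
$$z(\rho_0)=(1+\delta)\xi_0,\qquad z'(\rho_0)=\tfrac12(1+\delta).$$
We claim that, for small $\delta$,
$$\sigma(\xi-z)>0\quad\text{on the closed interval between $\rho_0$ and $\tau$}.\tag{14}$$

At $\rho_0$ the left side equals $\delta^2$. As $\delta\to0$, we have $z\to Z/2$ in $C^1_{\rm loc}$. Hence $(\xi-z)'>0$ on a fixed neighbourhood of $2n$, which proves (14) in that neighbourhood. On the rest of the interval, the limit
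$$\sigma(\xi-Z/2)=|\xi|(1-Q/2)$$
has a positive lower bound, because $\tau\in(\rho_-,\rho_+)$. This proves (14). Fix such a $\delta$.

*Step 3: a geodesic arc.* Put $r_0=\sqrt{\rho_0}$ and $y_0=\varepsilon z(\rho_0)$. In the meridian half-plane define
$$\kappa(r,y)=\Big(\frac{r^2-2n}{2r},\ \frac y2\Big).$$
Start a geodesic at $(r_0,y_0)$ in the direction $-\kappa$. Its radial velocity has sign $\sigma$, and its initial slope is
$$\frac{r_0y_0}{\xi_0}=2\varepsilon r_0z'(\rho_0).$$
By continuous dependence in (13), for small $\varepsilon$ it is a graph $y=h(r)$ up to $r=\sqrt\tau$, and $h/\varepsilon\to z(r^2)$ uniformly as $\varepsilon\to0$.

Set
$$w=r^2+y^2-2n-y/\varepsilon .$$
Under $F$, the equation $w=0$ corresponds to the sphere $S_v$ with $v=e_{2n+1}/(2\varepsilon)$. By (14), we can fix $\varepsilon>0$ so small that the arc has three properties:

* $\sigma w>0$ on the whole arc;
* its two endpoints lie strictly on opposite sides of $\{r^2+y^2=2n\}$;
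* at its final point, $r^2+y^2\notin[a^2,b^2]$.

These properties persist under small changes of the initial point and direction.

*Step 4: balancing.* For $(r,y)$ in a small closed disc $\Delta$ about $(r_0,y_0)$, consider the $k$ points $(re^{2\pi ij/k},y)$. For large $k$, join consecutive points by short geodesics. Let $T_k(r,y)$ be the sum of the two outgoing unit tangents at a vertex. It is continuous in $(r,y)$, and by reflection symmetry it lies in the meridian plane.

Let $c$ be the unit-speed horizontal circle through the vertices, and let $\ell=2\pi r/k$. The unit chords from $c(0)$ to $c(\pm\ell)$ are
$$\pm c'(0)+\tfrac\ell2c''(0)+O(\ell^2).$$
The geodesic edges have curvature vector $-DW+O(\ell)$ at $c(0)$. Expanding the same chords along these edges shows that their unit tangents are
$$\pm c'(0)+\tfrac\ell2\big(c''(0)+DW\big)+O(\ell^2).$$
Since $c''(0)+DW=\kappa$, we conclude that
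$$kT_k\to2\pi r\kappa\quad\text{uniformly on }\Delta .$$

The function $r|\kappa|$ is positive and nonconstant on $\Delta$. So for large $k$ the continuous function $|T_k|$ is positive and nonconstant, and takes a rational value $m_1/m_0$ at some point of $\Delta$.

Use that point, and give the polygon multiplicity $m_0$. At every vertex attach, with multiplicity $m_1$, the meridian geodesic with initial direction $-T_k/|T_k|$, continued up to $r=\sqrt\tau$. Every vertex of the polygon is now balanced.

If $\Delta$ is small and $k$ is large, the attached arcs have the three properties of Step 3, and $\sigma w>0$ on the polygon as well. The associated integral varifold is stationary away from the free ends of the arcs, and these lie outside $A(a,b)$. It meets $S_0\subset A(a,b)$ and is disjoint from $S_v$. ∎
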